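\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbf{Z}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\vartheta}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}


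\title[Local constancy for de Rham representations]
{Local constancy for the reduction of $2$-dimensional de Rham representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit radius of local constancy for the reductions modulo powers of $p$ of $2$-dimensional de Rham representations, for every $p$-adic base field and every Galois type. The reduction depends only on the leading digits of finitely many $2 \times 2$ determinants attached to the Hodge filtration. In the potentially crystalline case, the loss of precision is at most $\log_p(eh)+4$, where $h$ is the largest weight and $e$ is a ramification index, and we show that $\log_p(eh)$ is not enough. The proof uses the Fargues--Fontaine curve and local class field theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p$ be any prime number and let $v$ be the valuation of $\Qpbar$ for which $v(p)=1$. If $m \geq 0$ is a real number, let $\ida_m=\{a \in \Zpbar : v(a)>m\}$. If $k \geq 2$ and $a_p \in \Zpbar$, let $D_{k,a_p}$ be the filtered $\phi$-module with basis $s,\phi(s)$ on which $\phi^2=a_p\phi-p^{k-1}$, whose filtration jumps at $0$ and $k-1$, and for which $s$ spans $\Fil^{k-1}$. It comes from a crystalline representation $V_{k,a_p}^*$ of $G_{\Qp}$. For $p \neq 2$ and $v(a_p)>0$, Berger proved (theorem A of \cite{Ber12}) that $V_{k,a_p}$ and $V_{k,a'_p}$ have the same semisimplified reduction if
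\[ v(a_p-a'_p) > 2v(a_p)+\alpha(k-1), \quad\text{where}\quad \alpha(k-1) = \sum_{n \geq 1} \left\lfloor \frac{k-1}{p^{n-1}(p-1)} \right\rfloor. \]

Torti \cite{Tor22} and Conti--Torti \cite{CT} extended this to higher powers of $p$, with the same linear dependence on $k$. Dousmanis \cite{Dou} treated some crystalline families over unramified fields. The neighborhood of $a_p=0$ is studied in \cite{BLZ} and \cite{BL}, and semistable representations with a large $\LL$-invariant in \cite{BLL}. Rozensztajn points out in the introduction of \cite{Roz} that an explicit radius is the ingredient which is missing for other Galois types. In this article, we prove a version of Berger's theorem for all base fields and all Galois types, in which the linear term becomes a logarithm.

We need some notation in order to state it. Let $K \subset \Qpbar$ be a finite extension of $\Qp$ with residue degree $f$. Let $W$ be the Weil group of $\Qp$, let $\deg : W \to \ZZ$ send an arithmetic frobenius to $1$, and let $W_K \supset I_K$ be the Weil and inertia groups of $K$. Let $V$ be a $2$-dimensional $\Qpbar$-linear de Rham representation of $G_K$. It becomes semistable over a finite Galois extension $L/K$, with absolute ramification index $e_L$ and maximal unramified subfield $L_0$.

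Let $D=\mathrm{D}_{\mathrm{st}}(V|_{G_L})$, with the convention $\log(p)=0$, and let $\Delta$ be the part of $D$ on which the two actions of $L_0$ agree. This is the Weil--Deligne representation of $V$: a $2$-dimensional $\Qpbar$-vector space with an operator $N$ and an action $r(\sigma)=\sigma\phi^{-\deg \sigma}$ of $W_K$. If $w \in W$, then $\phi^{\deg w}$ identifies $\Delta$ with the component of $L \otimes_{L_0} D$ indexed by the embedding $w^{-1}|_L$. We get a filtration $\Fil_w$ on $\Delta$, and $\Fil_{\sigma w}=r(\sigma)\Fil_w$ if $\sigma \in W_K$. After twisting $V$, we can assume that the jumps of $\Fil_w$ are $0$ and $h_w \geq 0$. Let $h=\max h_w$ and let $W^+=\{w : h_w>0\}$.

\begin{enonce*}{Definition}
A system of Hodge vectors is a family $(s_w)_{w \in W^+}$ such that $s_w$ spans $\Fil^1_w$ and $s_{\sigma w}=r(\sigma)s_w$ for $\sigma \in W_K$.
\end{enonce*}

Such a system is determined by at most $[K:\Qp]$ of its vectors. We always assume that $h \geq 1$ and that the $s_w$ and the $Ns_w$ span $\Delta$. The second condition can only fail if $V$ is a sum of two characters. Indeed, if these vectors span a line, then by weak admissibility this line and the other eigenline of frobenius are both admissible subobjects. Set
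\[ c = \log_p(e_L h)+\frac{2p}{p-1}+\delta, \quad\text{where}\quad \delta=\begin{cases} 0 & \text{if $N=0$,} \\ v(e_L) & \text{if $N \neq 0$,} \end{cases} \]
and where $\log_p$ is the real logarithm in base $p$.

Let $V'$ be another representation of $G_K$ which is semistable over $L$ and has the same $h_w$'s. The objects attached to $V'$ carry a prime. We write $V \equiv V' \bmod \ida_m$ if for every $G_K$-stable lattice $T$ of $V$, there is a $G_K$-stable lattice $T'$ of $V'$ such that $T/\ida_m T \simeq T'/\ida_m T'$. For $m=0$, this implies that $V$ and $V'$ have the same semisimplified reduction.

\begin{enonce*}{Theorem A}
Assume that there are systems of Hodge vectors and nonzero alternating forms $[\cdot,\cdot]$ on $\Delta$ and $\Delta'$ such that
\[ [(N')^i s'_{w_1},s'_{w_2}] \in (1+\ida_{c+m}) \cdot [N^i s_{w_1},s_{w_2}] \]
whenever $i \in \{0,1\}$ and $|\deg w_1-\deg w_2| \leq 2f$. Then $V \equiv V' \bmod \ida_m$.
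\end{enonce*}

Up to the action of $W_K$, only finitely many determinants are involved. There is no hypothesis on $p$, on the slopes or on the residual representation, and both $K$ and the Galois type may be wildly ramified. For $V_{k,a_p}$, the only determinant which varies is $[s,\phi^2(s)]=a_p[s,\phi(s)]$.

A determinant which vanishes for $V$ is required to vanish for $V'$, in the same way that Berger's theorem gives no radius at $a_p=0$. When $K=\Qp$ we can remove this restriction. Up to twist, the four families below contain all the indecomposable $V$ with distinct weights, and we get a radius at each of their points. This supplies the ingredient asked for in \cite{Roz}. We write $s$ for the Hodge vector attached to $w=1$, and $\pi$ for a uniformizer of $L$.

\begin{enonce*}{Theorem B}
If $K=\Qp$, then $V \equiv V' \bmod \ida_m$ in each of the following cases.
\begin{enumerate}
\item We have $V=V^*_{k,a_p}$ and $V'=V^*_{k,a'_p}$ and $L=\Qp$, and
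\[ v(a_p-a'_p)>\min(v(a_p),(k-1)/2)+c+m. \]
\item We have $r=\chi_1 \oplus \chi_2$ in a basis $e_1,e_2$, with $\chi_1 \neq \chi_2$ on inertia, and $s=s'=e_1+e_2$. The representation $r'$ is obtained by multiplying $\chi_i$ by $\lambda_i^{\deg}$, where $v(\lambda_i-1)>c+1/(p-1)+m$.
\item We have $L=\Qp$ and $\Delta=\Delta'$, with an eigenbasis of $\phi$ such that $Ne_2=e_1$. The Hodge vectors are $s=e_2+\LL e_1$ and $s'=e_2+\LL' e_1$, and
\[ v(\LL-\LL')>\min(v(\LL)+c,\, p/(p-1))+m. \]
\item We have $\Delta=\Delta'$ with $r$ irreducible, and $s'=s+\lambda r(\sigma)s$ where $\deg \sigma \leq 0$ and $v(\lambda)>2c+2hv(e_L)+m$. If $\sigma$ maximizes $v(\sigma\pi-\pi)$ among the elements of inertia for which $r(\sigma)$ is not a scalar, then $v(\lambda)>c+m$ is enough.
\end{enumerate}
\end{enonce*}

Note that (3) gives a radius which does not depend on the weight. For the semisimplified reduction when $v(a_p)>\lfloor (k-1)/p \rfloor$, the main result of \cite{BL} is better than (1).

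Our last result is that when $N=0$, the constant $c$ is optimal in both $e_L$ and $h$, up to the additive constant $2p/(p-1) \leq 4$.

\begin{enonce*}{Theorem C}
If $K=L=\Qp(\mu_{p^a})$ with $a \geq 2$ and if $h=1+p^b$ with $b \geq 1$, then theorem A becomes false, for crystalline representations and $m=0$, when $c$ is replaced by $\log_p(e_Lh)$.
\end{enonce*}

We do not know whether the term $\delta$ is needed, and we do not treat dimensions $\geq 3$.

As in \cite{Ber12}, the idea of the proof is to make a small change in the semilinear data attached to $T$. We use the vector bundle of \cite{FF} instead of a Wach module: we cut the curve into pieces and glue them back by matrices close to $1$. The size of these matrices is governed by the angle between two periods of $V$, and the main step is to bound this angle by $c$ (proposition \ref{key}). This bound is in the spirit of those of Dwork and Robba \cite{DR}, but the proof is different. If two periods are almost collinear, then their ratio is almost Galois invariant, and class field theory forces its winding number to be divisible by a large power of $p$.

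\section{Period rings and a tree of valuations}\label{rings}

Fix $\Phi \in W_K$ of degree $f$. Let $E$ be a finite Galois extension of $\Qp$ which contains $L$, and over which $V$, $V'$, $T$, the Hodge vectors, the alternating forms and the eigenvalues of $r(\Phi)$ and $r'(\Phi)$ are defined. From now on, all of these objects are taken over $E$. Replacing $L$ by an unramified extension changes neither $\Delta$ nor $e_L$, so whenever we choose or enlarge $E$ we assume that $E/L$ is totally ramified. Let $\pi_E$, $e_E$ and $q$ be a uniformizer, the ramification index and the residue cardinality of $E$, and let $\phi_E=\phi^{[L_0:\Qp]}$.

Let $F=\mathbf{C}_p^\flat$, with $v_F(p^\flat)=1$, and let $A=\Ainf \otimes_{\OO_{L_0}} \OO_E$. For $\rho>0$, we have the valuation $v_\rho(\sum [a_n]\pi_E^n)=\min_n(\rho v_F(a_n)+n/e_E)$. If $J$ is a compact interval, let $B_J$ be the completion of $A[1/p,1/[p^\flat]]$ for the $v_\rho$ with $\rho \in J$. Let $B=\varprojlim B_J$ and let $B^+$ be the closure of $A[1/p]$ in $B$. We use the following results from chapters 1, 2 and 4 of \cite{FF}.
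\begin{enumerate}
\item A \emph{classical point} $y$ is an ideal of $A$ generated by an element $\xi_y=\pi_E-[a]$ with $0<v_F(a)<\infty$. Its radius is $\rho(y)=1/(e_Ev_F(a))$. The ring $A/y$ is the ring of integers of a complete algebraically closed field. Each of its elements is the image of some $[a']$, and has valuation $\rho(y)v_F(a')$.
\item The ring $B_J$ is a principal ideal domain whose primes are the $\xi_y$ with $\rho(y) \in J$. The rings $B_J$ glue along adjacent intervals, and $B^{\phi_E=1}=E$.
\item The function $d(y,y')=v(\xi_y(y'))$ is symmetric and ultrametric on the classical points of a given radius.
\end{enumerate}

If $\lambda \geq 1/e_E$, let $v_{y,\lambda}(b)$ be the infimum of $v(b(y'))$ on the \emph{disk} of those $y'$ such that $\rho(y')=\rho(y)$ and $d(y,y') \geq \lambda$. This is a valuation (see also \cite{Ked}). It is equal to $v_{\rho(y)}$ on the elements which have no zero of radius $\rho(y)$, and $v_{y,\lambda}(\xi_{y'})=\min(\lambda,d(y,y'))$ if $\rho(y')=\rho(y)$.

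The group $G_L$ acts $E$-linearly on these rings, and so does $W$ through $w_*=w\phi^{-\deg w}$. We let $W$ act on valuations by $v_{wx}(w_*b)=v_x(b)$, so that $w$ multiplies radii by $p^{\deg w}$. Let $y_1$ be the kernel of $\theta$ and let $y_w=w_*y_1$. The zeros of $t=\log[\eps]$ are the $y_w$, and they are simple.

Let $\TT$ be the tree which is the union of the \emph{trunk} $\{v_\rho\}_{\rho>0}$ and of the \emph{rays} $\{v_{y_w,\lambda}\}_{\lambda \geq 1/e_E}$. The ray to $y_w$ leaves the trunk at its \emph{foot} $\rho=p^{\deg w}$. We orient $\TT$ by increasing $\rho$ and $\lambda$, and we denote by $\TT_J$ the part of $\TT$ with radius in $J$.

We parametrize the rays by $\lambda$, and the trunk near $\rho_1$ by $\rho/(e_E\rho_1)$. A piecewise affine function is superharmonic (resp.\ harmonic, subharmonic) if the sum of its outgoing slopes at every point is $\leq 0$ (resp.\ $=0$, $\geq 0$). By factorization, if $b \in B$ is nonzero then $x \mapsto v_x(b)$ is continuous, piecewise affine with rational coefficients, and superharmonic. It is harmonic if the zeros of $b$ are among the $y_w$. Its slope on a ray is the number of zeros of $b$ in the disk. It is nondecreasing if $b \in B^+$.

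We say that $x \in \TT$ is \emph{irrational} if its parameter $\rho$ or $\lambda$ is, and we then let $\HH_x$ be the completion of $\Frac A$ for $v_x$. Put $\xi=\pi_E$ if $x$ is on the trunk and $\xi=\xi_y$ if $x=v_{y,\lambda}$. Every element of $A$ can be written as $\sum [a_n]\xi^n$, and the nonzero terms of this sum have distinct valuations. Hence
\begin{equation}\label{lead}
\text{every $b \in \HH_x^\times$ is of the form $[a]\xi^n(1+b_1)$ with $v_x(b_1)>0$.}
\end{equation}
In particular if $v_x(b)=0$, then $v_x(b^M-1)>0$ for some $M \geq 1$, so that $\log(b)$ is defined. By \eqref{lead}, enlarging $E$ only changes the parametrization of the ray to $y_w$, by a piecewise affine map with rational coefficients. Along the trunk or along a given ray, we can therefore extend $v_x$ to coefficients in $\Qpbar$.

Let $J=[\rho_0,q\rho_0]$ with $\rho_0$ irrational, and let $\Sigma$ be a finite set of irrational interior points of $\TT_J$. It cuts $\TT_J$ into closed \emph{pieces}. Every classical point with radius in $J$ belongs to one piece, which is determined by its radius and by the disks of $\Sigma$ that contain it. If $U$ is a piece, let $v_U$ be the minimum of the $v_x$, where $x \in U$ is either in $\Sigma$ or an end of $J$. Let $R_U$ be the completion for $v_U$ of the ring of elements of $\Frac B_J$ which have no pole belonging to $U$. We have a map
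\[ \partial : \prod_U R_U \to \HH_{\rho_0} \times \prod_{x \in \Sigma} \HH_x. \]
Its component at $x$ is $b_U-b_{U'}$, where $U$ and $U'$ are the pieces before and beyond $x$. Its component at $\rho_0$ is $b|_{\rho_0}-\phi_E(b|_{q\rho_0})$. Products are endowed with the minimum of the valuations.

\begin{prop}\label{cech}
The kernel of $\partial$ is $E$, and every element of the target has a preimage of the same valuation.
\end{prop}

\begin{proof}
We use the Mittag-Leffler decomposition. Let $x=v_{y,\lambda} \in \Sigma$, and let $b \in \Frac B_J$ have poles $z_1,\hdots,z_n$ in the disk of $x$, counted with multiplicities. By induction on $n$, we can write $b=b_++b_-$ where $b_+$ has no pole in the disk and
\[ b_-=\sum_{i=1}^n \frac{\pi_E^{j_i}[a_i]}{\xi_{z_1}\cdots\xi_{z_i}}, \quad\text{with $a_i=0$ or $0 \leq \rho(y)v_F(a_i)<1/e_E$.} \]
The valuation at $x$ of the $i$th term is in $\QQ-i\lambda$ and that of $b_+$ is in $\QQ+\ZZ_{\geq 0}\lambda$. They are distinct, so all of them are $\geq v_x(b)$. The valuation of $b_+$ is nondecreasing beyond $x$. On the trunk, each term of $b_-$ has its smallest valuation at $\rho(y)$ by the choice of $a_i$, so that on the part of $\TT_J$ which is not beyond $x$ it has its smallest valuation at $x$. Each of $b_\pm$ is thus without poles, and of valuation $\geq v_x(b)$, on its own side of $x$. If $x$ is on the trunk and $b=\sum[a_n]\pi_E^n \in A[1/p,1/[p^\flat]]$, we get such a decomposition by sorting the terms according to the sign of $v_F(a_n)$.

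Take an element of $\ker \partial$ and approximate its components on both sides of $x$ by elements $b_U$ and $b_{U'}$ of $\Frac B_J$. Decomposing $b=b_U-b_{U'}$ gives a common approximation $b_U-b_-=b_{U'}+b_+$ with no pole in $U \cup U'$. We can therefore remove the points of $\Sigma$ one by one, starting with those on the rays. We end up with an element of $B_J$ which extends to an element of $B^{\phi_E=1}=E$.

For the second assertion, it is enough by completeness to treat a dense set of elements. The above decompositions reduce us to the component $\HH_{\rho_0}$, and then to solving $b-\phi_E(b)=[a]$ with $v_\rho(b) \geq \rho_0v_F(a)$ on $J$. If $v_F(a)>0$, take $b=\sum_{i \geq 0}[a^{q^i}]$. Otherwise take $b=[a^{1/q}]b_0$, where $b_0 \in A$ satisfies $[a^{1/q-1}]b_0-\phi_E(b_0)=1$. Such a $b_0$ exists because the left hand side is $\OO_E$-linear in $b_0$ and surjective modulo $\pi_E$.
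\end{proof}

\section{Almost invariant functions}\label{recip}

Let $u=[\pi^\flat]$. In this section, $x$ is an irrational point which is either on the trunk, in which case we set $z=u$, or on the ray to $y_1$, in which case we set $z=u-\pi$. The element $u-\pi$ generates the kernel of $\theta$ on $\Ainf \otimes_{\OO_{L_0}} \OO_L$. Hence its zeros are the $y_\sigma$ with $\sigma \in I_L$, and in both cases $\sigma z/z \in A^\times$ for $\sigma \in G_L$.

If $b \in \HH_x^\times$, we define $\nu(b) \in \QQ$ by $v_x(b) \in \QQ+\nu(b)v_x(z)$. If $b \in B$, then $\nu(b)$ is the slope of $v_x(b)$ with respect to $v_x(z)$.

Let $\HH$ be the product of the $\HH_{x'}$ for $x'$ in the finite orbit $G_Lx$, with its valuation $v_\HH$. If $x$ is on the trunk, we apply proposition \ref{cech} with $\rho_0=x$ and $\Sigma=\emptyset$. Otherwise, we apply it with $1/p<\rho_0<1$ and $\Sigma=G_Lx$. The map $b \mapsto t^{-1}b \otimes \eps$ identifies $\HH$ with $\HH(1)$, so that the connecting homomorphism of $\partial$ gives a map
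\[ \res : H^1(G_L,\HH) \to H^2(G_L,E(1))=E. \]
By proposition \ref{cech}, continuous cochains can be lifted without lowering their valuation. Since $H^2(G_L,\OO_E(1))=\OO_E$, every cocycle $C$ satisfies
\begin{equation}\label{resbound}
v(\res C) \geq \min_\sigma v_\HH(C(\sigma))-v_x(t).
\end{equation}
Let $C_b$ be the cocycle $\sigma \mapsto \log(\sigma b/b)$, when this is defined.

\begin{lemm}\label{resz}
We have $\res C_z=\pm 1$. If $x$ is on the trunk, then $\res C_{[p^\flat]}=\pm e_L$.
\end{lemm}

\begin{proof}
Suppose that $x$ is on the trunk and that $a$ is $\pi$ or $p$. Then $t^{-1}C_{[a^\flat]}$ is the Kummer cocycle $\kappa_a$ of $a$. It is lifted by $\gamma\kappa_a$, where $\gamma$ is a Witt vector over $\Fpbar$ such that $\gamma-\phi_E(\gamma)=1$. The residue is therefore the cup product of $\kappa_a$ with an unramified character which sends the frobenius of $L$ to $\pm 1$. By local class field theory (chapter XIV of \cite{Ser}), this is $\pm e_Lv(a)$.

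Suppose now that $x$ is on the ray. We have $C_z(\sigma) \in B^+$. At a zero of $t$ of radius $\geq 1$, we have $[\eps]=1$ and hence $\sigma z=z$. The poles of $t^{-1}C_z(\sigma)$ with radius in $J$ are therefore zeros of $z$, and these lie in the disks of $\Sigma$. So $t^{-1}C_z$ is a cocycle with values in $R_U(1)$, where $U$ is the piece containing the trunk, and its image by $\partial$ is killed by the connecting homomorphism. At $q\rho_0$ we can write $z=-\pi(1-u/\pi)$, so that $C_z$ is a coboundary. At $\rho_0$ we can write $z=u(1-\pi/u)$, so that $C_z$ is cohomologous to $C_u$. The lemma now follows from the case of the trunk.
\end{proof}

\begin{prop}\label{wind}
Let $b \in \HH^\times$ satisfy $v_\HH(\sigma b/b-1) \geq \eta>1/(p-1)$ for all $\sigma \in G_L$. If $\nu(b) \neq 0$, then $\eta \leq v_x(t)+\log_p|\nu(b)|$.
\end{prop}

\begin{proof}
Let $\nu=\nu(b)$. The valuations of $b$ and $z$ are constant on $G_Lx$. By \eqref{lead}, we can write $b^M=p^jz^{M\nu}b_1$ with $M \geq 1$ and $v_\HH(b_1-1)>0$. The cocycle $C_{b_1}$ is the coboundary of $\log(b_1)$, so that $\res C_b=\pm\nu$. By \eqref{resbound}, we get $\eta \leq v_x(t)+v(\nu)$.

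It remains to show that $\nu \in \ZZ[1/p]$, since this implies $v(\nu) \leq \log_p|\nu|$. Let $[a]\xi^n$ be the leading term of $b$ at $x$. On the trunk, $\nu=e_Lv_F(a)$ and $v_F(\sigma a/a-1)>0$ for $\sigma \in I_L$. The tame character of exponent $\nu$ is then trivial, so that $\nu \in \ZZ[1/p]$. On the ray, $\nu=n/n'$ where $n'$ is the number of zeros of $z$ in the disk. Since $d(y_1,y_\sigma)=v(\sigma\pi_E-\pi_E)$ and $\lambda>v(\pi_E)$, the number $n'$ is the order of a wild ramification subgroup of $\Gal(E/L)$, hence a power of $p$.
\end{proof}

The \emph{terminal part} of the ray to $y_w$ is the closure of the set of points whose disk contains no zeros of $t$ other than $y_{\sigma w}$'s with $\sigma \in I_L$.

\begin{lemm}\label{num}
If $x=v_\rho$ with $1<\rho<p$, or if $x$ is on the ray to $y_1$ but not on its terminal part, then
\[ v_x(t)+\log_p\nu(t) \leq \log_p(e_L)+2p/(p-1). \]
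In the second case, we also have $v_x(t)-v_1(t) \leq 2v(e_L)$.
\end{lemm}

\begin{proof}
If $1 \leq \rho \leq p$, then $v_\rho(t)=v_\rho([\eps]-1)=1+\rho/(p-1)$. Hence $\nu(t)=e_L/(p-1)$, and this settles the first case.

In the second case, let $X=u/\pi-1$ and $\mu=v_x(X)>0$. If $L_0 \subset M \subset L$ and $Q_M$ is the minimal polynomial of $\pi$ over $M$, of degree $n$, write $\pi^{-n}Q_M(\pi(1+X))=\sum q_jX^j$. For $j \geq 1$, the contributions to $q_j$ of the monomials of $Q_M$ have distinct valuations, so that $v(q_j) \leq v\binom{n}{j}$.

First let $M$ be the field fixed by the group of those $\sigma \in G_{L_0}$ with $v(\sigma\pi/\pi-1)>\mu$. We have $n \geq 2$ because $x$ is not terminal. All the roots of $\sum q_jX^j$ have valuation $>\mu$, so that $(n-j)\mu<v\binom{n}{j}$ for $0<j<n$. Therefore $n$ is a power of $p$, and $j=n/p$ gives $n\mu<p/(p-1)$.

We keep this value of $n$ and now take $M=L_0$. Exactly $n$ roots have valuation $>\mu$, so the dominant term at $x$ is $q_nX^n$, and $v(q_n) \leq v\binom{e_L}{n}=v(e_L)-v(n)$. The element $t/Q_{L_0}(u)$ has no zero or pole of radius $1$, and its valuation there is $1/(p-1)$. Hence $\nu(t)=n$ and
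\[ v_x(t) \leq \frac{1}{p-1}+1+v(e_L)-v(n)+\frac{p}{p-1}. \]
Both assertions follow, since $1 \leq v(n) \leq v(e_L)$ and $v_1(t)=p/(p-1)$.
\end{proof}

\begin{lemm}\label{irr}
If $b \in \HH_x$ and $R \in \mathbf{R}$, then there exists $a \in \Qpbar$ such that $v_x(b+a)$ is either $\geq R$ or irrational.
\end{lemm}

\begin{proof}
Let $\Omega$ be a completed algebraic closure of $\HH_x$, containing $\Qpbar$ compatibly with our extension of $v_x$. Let $\Omega_0 \subset \Omega$ be the completed algebraic closure of $\Qpbar(u)$. The map $a \mapsto ([a^{1/p^n}])_n$ is a continuous embedding $F \to \Omega^\flat$, which sends $\pi^\flat$ into the complete algebraically closed field $\Omega_0^\flat$. Since $F$ is the completed algebraic closure of $\Fp(\!(\pi^\flat)\!)$, every $[a]$ belongs to $\Omega_0$, and so $\HH_x \subset \Omega_0$.

We can therefore assume that $b$ is algebraic over $\Qpbar(u)$ and that $b \notin \Qpbar$. Then $z$ is algebraic over $\Qpbar(b)$, so that $v_x$ takes an irrational value on $\Qpbar(b)$. It must take one on some $b+a$.
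\end{proof}

\section{Angles between periods}\label{angles}

Let $\ell=\log[p^\flat]$, and let $N=d/d\ell$ (the sign plays no role). The jumps of the filtration are $\geq 0$, so that $\Delta \subset B^+[\ell] \otimes_E V$ by \S 3.2 of \cite{Ber02}. The group $G_L$ fixes $\Delta$, and $r(\sigma)$ is induced by $\sigma_* \otimes \sigma$, which we still denote by $\sigma_*$. If $s \in \Delta$ and $P \in B^+$, let $s(P)=s(0)+P \cdot Ns$ be the result of substituting $P$ for $\ell$.

We identify $\wedge^2T$ with $\OO_E$. Then $s_1 \wedge s_2=[s_1,s_2]\omega$, where $\omega \in B^+$ vanishes to order $h_w$ at $y_w$. Applying the same inclusion to a Tate twist of $\det V^*$, we see that $\omega$ divides $t^h$ in $B^+$.

We extend $v_x$ to vectors and endomorphisms by using a basis of $T$. The \emph{angle} of two nonzero vectors is
\[ \an_x(s_1,s_2)=v_x(s_1 \wedge s_2)-v_x(s_1)-v_x(s_2) \geq 0. \]
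It is large when they are almost collinear, and $\an_x(s_1,s_3) \geq \min(\an_x(s_1,s_2),\an_x(s_2,s_3))$. By Cramer's rule, every endomorphism $X$ satisfies
\begin{equation}\label{cramer}
v_x(X) \geq \min_{i=1,2}(v_x(Xs_i)-v_x(s_i))-\an_x(s_1,s_2).
\end{equation}

If $N=0$, this applies directly to the vectors of $\Delta$, and $v_{\sigma x}(r(\sigma)s)=v_x(s)$. In general, let
\[ P_0=-\sum_{j=1}^{h-1}\frac{(1-[p^\flat]/p)^j}{j} \quad\text{and}\quad P_n=p^n\phi^{-n}(P_0). \]
Let $P_x=0$ on the trunk, and $P_x=P_n$ on the rest of the rays of foot $p^n$. When we evaluate $v_x$ or $\an_x$ on $s \in \Delta$, we mean that $s$ is replaced by $s(P_x)$. If $n=\deg w$, then $P_n$ agrees with $\ell$ to order $h$ at $y_w$. Hence $s_w(P_n)$ vanishes to order $\geq h_w$ at $y_w$, and $s(P_n)$ does not vanish there if $s \notin \Fil_w^1$.

\begin{lemm}\label{mono}
Suppose that $N \neq 0$ and choose a basis of $\Delta$ such that $Ne_2=e_1$.
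\begin{enumerate}
\item On the trunk, $v_x(tN) \geq -\delta$.
\item If $x$ is on the trunk or on a ray of foot $1$ and if $\sigma \in G_L$, then $\sigma(e_2(P_x))=e_2(P_x)+\beta_\sigma e_1$ with $v_x(\beta_\sigma N) \geq -\delta$.
\item If $s \in \Delta$, then $\max(\an_x(e_1,s),c)$ is continuous on $\TT$. On the trunk, it is invariant under $(x,s) \mapsto (\sigma x,r(\sigma)s)$ for $\sigma \in W_K$. Near a foot at which $\an_x(e_1,s)>c$, we have $v_x(s(P_x))=v_x(s(0))$.
\end{enumerate}
\end{lemm}

\begin{proof}
The endomorphism $N$ is given by $Ns=e_1 \cdot (e_1 \wedge s)/(e_1 \wedge e_2)$. It does not involve $\ell$, and $v_x(N)=2v_x(e_1)-v_x(e_1 \wedge e_2)$.

By continuity, it is enough to prove (1) for $x$ irrational. We can write $e_2(0)=be_1+s^\perp$ with $b \in \HH_x$ and $v_x(s^\perp)=v_x(e_1)-v_x(N)$. Since $\sigma(e_2(0))=e_2(0)-\kappa_p(\sigma)te_1$, the cocycle $\kappa_p(\sigma)t+(\sigma-1)b$ has valuation $\geq -v_x(N)$. Its residue is $\pm e_L$ by lemma \ref{resz}, and (1) follows from \eqref{resbound}. This also proves (2) on the trunk.

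On a ray of foot $1$, let $Y=[p^\flat]/p$ and $\eta=v_x(1-Y)$, so that $v_x(t)=\eta+p/(p-1)$. Since $v_x(e_1)$ and $v_x(t^h/\omega)$ are nondecreasing, (1) gives $v_x(N) \geq -\delta-p/(p-1)-h\eta$. We have $Y\,dP_0/dY=1-(1-Y)^{h-1}$, so that
\[ \beta_\sigma=\sigma P_0-P_0-\kappa_p(\sigma)t=-\int_0^{\kappa_p(\sigma)t}(1-Y\exp(\tau))^{h-1}d\tau. \]
The integrand is a power series in $\tau$ which has valuation $\geq (h-1)\eta$ on the disk $v(\tau)>v_x(t)-1$. Integrating term by term, we get $v_x(\beta_\sigma) \geq (h-1)\eta+v_x(t)$, which proves (2).

Finally, we have $v_x(Ns)=v_x(s)+\an_x(e_1,s)+v_x(N)$. If $\an_x(e_1,s)>-v_x(\beta N)$, then adding $\beta Ns$ to $s$ therefore changes neither $v_x(s)$ nor $\an_x(e_1,s)$. At the foot $p^n$ we have $v_x(P_n) \geq n-\log_p(h)$ and $v_x(t)=n+p/(p-1)$, so that $v_x(P_nN)>-c$ near this foot. On the trunk we have $\sigma_*(s(0))=(r(\sigma)s)(-\kappa_p(\sigma)t)$ and $v_x(tN)>-c$. This implies (3).
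\end{proof}

On the terminal part of the ray to $y_w$, the vector $s_w$ vanishes to order $\geq h_w$ at each zero of $\omega$ in the disk. Comparing slopes, we see that
\begin{equation}\label{term}
\text{for every $s$, the angle $\an_x(s_w,s)$ is nonincreasing on the terminal part.}
\end{equation}
If $h_w=0$, then this holds with any nonzero vector in place of $s_w$.

For $x$ on the trunk or on a given ray, let $\an^*(x)$ be the infimum of the angles of the pairs of vectors of $\Qpbar \otimes_E \Delta$. By the ultrametric inequality, we can prescribe one of the two vectors without changing this infimum.

\begin{prop}\label{key}
We have $\an^*(x) \leq c$ for all $x$. If $s_1,s_2 \in \Delta$ and if $v_x(s_1)-v_x(s_2)$ has a nonzero slope at an irrational point $x$, then $\an_x(s_1,s_2) \leq c$.
\end{prop}

\begin{proof}
At an irrational point, the slope of $v_x(s_1)-v_x(s_2)$ is nonzero if and only if its value is irrational. In that case $v_x(a_1s_1+a_2s_2)=\min_i v_x(a_is_i)$ for all $a_i \in \Qpbar$, and hence $\an_x(s_1,s_2)=\an^*(x)$. It is therefore enough to prove the first assertion.

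Let $\psi=\max(\an^*,c)$. The function $\psi(x)-v_x(\omega)$ is nonincreasing along the trunk and along each ray, by lemma \ref{mono} and because the periods are in $B^+$. Hence $\psi$ is differentiable almost everywhere, and its increase on a segment is at most the integral of $\psi'$. We claim that $\psi'(x)<0$ if $x$ is irrational and not terminal, if $\psi(x)>c$ and if $\psi'(x)$ exists.

Applying some $w_*$ and conjugating $K$, $L$ and $p^\flat$ accordingly, we can assume that $x$ is as in lemma \ref{num}. Let $e_1,e_2$ be a basis of $\Delta$, with $Ne_2=e_1$ if $N \neq 0$. The number $R=v_x(e_1 \wedge e_2)-2v_x(e_1)$ is constant on $G_Lx$. Write $e_2(P_x)=be_1+s^\perp$, where $b \in \HH$ and where $s^\perp$ has valuation $v_x(e_1)+R$ and angle $0$ with $e_1$ at each point of $G_Lx$. We then have
\[ v_x(e_2+ae_1)=v_x(e_1)+\min(v_x(b+a),R). \]
Since $\an^*(x)>0$, we have $v_x(b+a)<R$ for all $a \in \Qpbar$. By lemma \ref{irr}, we can choose $a$ such that $v_x(b+a)$ is irrational. After enlarging $E$ and replacing $e_2$ by $e_2+ae_1$, we have $\nu(b) \neq 0$ and $\an^*(x)=\an_x(e_1,e_2)=R-v_x(b)$. If $\sigma \in G_L$, then $v_\HH(\sigma b-b) \geq R-\delta$, by the invariance of $e_1$ and $e_2$ if $N=0$ and by lemma \ref{mono} otherwise. Proposition \ref{wind} gives
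\[ \an^*(x)-\delta \leq v_x(t)+\log_p|\nu(b)|. \]

The function $\an(e_1,e_2)$ is $\geq \psi$ near $x$, with equality at $x$, so its slope is $\psi'(x)$. Suppose that this slope is $\geq 0$. The slopes of $v_x(e_1)$ and $v_x(e_2)$ with respect to $v_x(z)$ are nonnegative, and their sum is then at most $\nu(\omega) \leq h\nu(t)$. Their difference is $\pm\nu(b)$, so that $|\nu(b)| \leq h\nu(t)$. Lemma \ref{num} now gives $\an^*(x) \leq c$, a contradiction which proves the claim.

Where $\psi=c$, its derivative is $0$ if it exists. The claim thus shows that $\psi$ is nonincreasing away from the terminal parts, and it is also nonincreasing on them by \eqref{term}. On the trunk, $\psi$ is invariant under $\rho \mapsto p^f\rho$. It is therefore constant there, and equal to $c$ by the claim. Hence $\psi=c$ everywhere.
\end{proof}

Let $S$ be a set of nonzero vectors which spans $\Delta$, and which contains a vector $e_1$ of $\ker N$ if $N \neq 0$. Let $\Theta_S(x)$ be the smallest angle at $x$ of two vectors of $S$. Locally in $x$, the valuation of a primitive vector of a fixed $\OO_E$-lattice of $\Delta$ depends only on its class modulo a fixed power of $\pi_E$. So $\Theta_S$ is locally the minimum of finitely many angles, even if $S$ is infinite, and $\max(\Theta_S,c)$ is continuous.

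\begin{coro}\label{maxp}
Near a point where $\Theta_S>c$, the functions $v_x(s_1)-v_x(s_2)$ with $s_i \in S$ are constant. If $\Theta_S$ has a local maximum at such a point, then it is constant near it. If $h_w=0$ or if $S$ meets $\Fil_w^1$, then $\Theta_S$ is nonincreasing on the terminal part of the ray to $y_w$.
\end{coro}

\begin{proof}
The first assertion follows from proposition \ref{key} and (3) of lemma \ref{mono}. Near the point, $\Theta_S$ is then the angle of two fixed vectors of $B^+ \otimes V$. It is subharmonic because $v_x(\omega)$ is harmonic, and this gives the second assertion. The third one follows from \eqref{term}.
\end{proof}

\section{Local constancy over an arbitrary base field}\label{lcst}

In this section, we prove theorem A. A \emph{chart} is a linear isomorphism $g : \Delta \to \Delta'$ which commutes with $N$. It induces an isomorphism $B[1/t] \otimes V \to B[1/t] \otimes V'$, still denoted by $g$, which sends $s(P)$ to $(gs)(P)$ for every $P$. This isomorphism and its inverse have no pole at $y_w$ if $g(\Fil_w)=\Fil'_w$. For $\sigma \in W_K$, its transform by $\sigma_*$ comes from the chart $\sigma(g)=r'(\sigma)gr(\sigma)^{-1}$.

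We say that $g_1$ and $g_2$ are \emph{congruent at $x$} if $v_x(g_1^{-1}g_2-1)>m$. This is an equivalence relation, it is an open condition on $x$, and it is compatible with the action of $W_K$.

\begin{prop}\label{glue}
Let $\rho_0$ be irrational, and cut $\TT_{[\rho_0,p^f\rho_0]}$ into pieces at finitely many irrational points. Suppose that each piece $U$ is given a chart $g_U$, and that:
\begin{enumerate}
\item the charts of two adjacent pieces are congruent at their common point;
\item $g_U(\Fil_w)=\Fil'_w$ if $y_w$ belongs to $U$;
\item if $g_0$ is the chart at $\rho_0$ and $\sigma \in I_K \cup \{\Phi\}$, then $\sigma(g_0)$ is congruent at $\sigma\rho_0$ to the chart at $\sigma\rho_0$.
\end{enumerate}
Then there is a $G_K$-stable lattice $T'$ of $V'$ such that $T/\ida_mT \simeq T'/\ida_mT'$.
\end{prop}

\begin{proof}
Translating by powers of $\Phi$, we get pieces and charts on $\TT_J$ with $J=[\rho_0,q\rho_0]$. They still satisfy (1) and (2). If $\sigma \in W_L$ has degree $[L_0:\Qp]$, then $\sigma(g_0)=\phi_E^{-1}(g_0)$. By (3), the last chart is therefore congruent to $\phi_E^{-1}(g_0)$ at $q\rho_0$.

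By (2), each $g_U$ is an isomorphism over $R_U$. Their transition matrices, including the one between the two ends of $J$, are of the form $1+X$ with $X$ of valuation $\geq \eta$ for some $\eta>m$. We now argue as in Cartan's lemma. By proposition \ref{cech}, we can multiply each $g_U$ on the right by some $1+X_U$ with $v_U(X_U) \geq \eta$ so as to replace $\eta$ by $2\eta$. In the limit, we get an element of the kernel of $\partial$. This is an $E$-linear isomorphism $\gamma : V \to V'$, which is congruent to $g_U$ at the boundary points of $U$.

If $\sigma \in I_K \cup \{\Phi\}$, then $\sigma\gamma\sigma^{-1}$ is congruent to $\sigma(g_0)$ at $\sigma\rho_0$, and hence to $\gamma$ by (3). Since both are constant, $\gamma^{-1}\sigma\gamma\sigma^{-1} \in 1+\ida_m\End(T)$. These $\sigma$'s generate $G_K$ topologically, so we can take $T'=\gamma(T)$.
\end{proof}

For the rest of this section, we assume the hypothesis of theorem A. We write $a \sim a'$ if $a' \in (1+\ida_{c+m})a$. Since $E$ is discretely valued, we can fix $c'>c$ such that $\ida_{c'+m} \cap E=\ida_{c+m} \cap E$. Note that $N=0$ if and only if $N'=0$: the $s'_w$ span $\Delta'$ if the $s_w$ span $\Delta$, and $Ns=0$ if and only if $[Ns,s]=0$.

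A family of couples $(s_i,s'_i) \in \Delta \times \Delta'$ is \emph{matched} if $[s_i,s_j] \sim [s'_i,s'_j]$ for all $i$ and $j$. A pair $(i,j)$ is \emph{good at $x$} if $\an_x(s_i,s_j)<c'$, and we then let $g_{ij}$ send $s_i,s_j$ to $s'_i,s'_j$. If $N \neq 0$, our families contain a vector $e_1 \in \ker N$, we only use pairs which contain $e_1$, and we make sure that the $g_{ij}$ commute with $N$.

\begin{lemm}\label{charts}
In a matched family, if $(i,j)$ and $(k,l)$ are good at $x$, then $g_{ij}$ and $g_{kl}$ are congruent at $x$.
\end{lemm}

\begin{proof}
By transitivity, we can assume that $(i,j)$ has the smallest angle among the pairs of vectors involved. (If $N \neq 0$, this minimum is attained by a pair containing $e_1$.) Write $s_k=as_i+bs_j$ and $s'_k=a's'_i+b's'_j$. The coefficients are ratios of determinants, so that $a \sim a'$ and $b \sim b'$. We have
\[ v_x(as_i)-v_x(s_k)=\an_x(s_k,s_j)-\an_x(s_i,s_j) \geq 0, \]
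and likewise for $bs_j$. If $X=g_{ij}^{-1}g_{kl}-1$, then $Xs_k=(a'-a)s_i+(b'-b)s_j$, so that $v_x(Xs_k)>v_x(s_k)+c'+m$. The same holds for $s_l$, and we conclude by \eqref{cramer}.
\end{proof}

The next two lemmas provide a place at which to cut the trunk. We write $\Phi$ for $r(\Phi)$.

\begin{lemm}\label{hyp}
Suppose that the eigenvalues of $\Phi$ have distinct valuations. There are bases $e_1,e_2$ and $e'_1,e'_2$ in which $r=\chi_1 \oplus \chi_2$ and $r'=\chi'_1 \oplus \chi'_2$, such that
\[ \chi_i(\sigma) \sim \chi'_i(\sigma), \qquad [e_1,e_2] \sim [e'_1,e'_2], \qquad [e_i,s_w] \sim [e'_i,s'_w] \]
for all $i$, $\sigma$ and $w$. If $N \neq 0$, we can also require that $Ne_2=e_1$ and $N'e'_2=e'_1$.
\end{lemm}

\begin{proof}
Let $s$ and $\tilde s$ range over the vectors $N^is_w$ with $i \in \{0,1\}$ and $0 \leq \deg w<f$. Let $\alpha_1,\alpha_2$ be the eigenvalues of $\Phi$, with $v(\alpha_1)>v(\alpha_2)$. If some $s$ is not an eigenvector, then the trace and determinant of $\Phi$ are $[s,\Phi^2s]/[s,\Phi s]$ and $[\Phi s,\Phi^2s]/[s,\Phi s]$. Otherwise, the $s'$ are eigenvectors as well and some $[s,\tilde s]$ is nonzero. The eigenvalues are then $[\Phi s,\tilde s]/[s,\tilde s]$ and $[s,\Phi\tilde s]/[s,\tilde s]$. In both cases, the hypothesis gives $\alpha_i \sim \alpha'_i$.

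Write $s=s^{(1)}+s^{(2)}$ along the eigenlines, and let $a=[s^{(1)},\tilde s^{(2)}]$ and $b=[s^{(2)},\tilde s^{(1)}]$. We have
\[ [\Phi s,\tilde s]=\alpha_1a+\alpha_2b, \quad [s,\Phi\tilde s]=\alpha_2a+\alpha_1b, \quad [s,\Phi s][\tilde s,\Phi\tilde s]=-(\alpha_1-\alpha_2)^2ab. \]
The first two equations show that $a'-a$ and $b'-b$ lie in $\ida_{c+m}a+\ida_{c+m}b$. The third one shows that $ab \sim a'b'$. Hence $a \sim a'$ and $b \sim b'$.

Now choose $s$ and $\tilde s$ such that $a \neq 0$, with $s=N\tilde s$ if $N \neq 0$. Set $e_1=s^{(1)}$ and $e_2=\tilde s^{(2)}$, and do the same in $\Delta'$. The assertions on determinants follow from the above when $0 \leq \deg w<f$, and then for all $w$ by applying powers of $\Phi$. The eigenlines are stable under $W_K$ because a power of $\Phi$ is central. For $\sigma \in I_K$ we have $\chi_1(\sigma)=[r(\sigma)s,e_2]/[s,e_2]$, so that $\chi_1(\sigma) \sim \chi'_1(\sigma)$, and likewise for $\chi_2$.
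\end{proof}

\begin{lemm}\label{ell}
Suppose that the eigenvalues of $\Phi$ have the same valuation, so that $N=0$. There exists $\rho_1$ such that $v_{\rho_1}(\Phi s)-v_{\rho_1}(s)$ is independent of $s \in \Delta \setminus \{0\}$. For every such $\rho_1$ and every $j \in \deg W^+$, there are $w_1,w_2$ with degrees in $[j,j+f]$ such that $\an_{\rho_1}(s_{w_1},s_{w_2}) \leq c$.
\end{lemm}

\begin{proof}
The valuations $v_\rho$ on $\Delta$ define a continuous path in the Bruhat--Tits tree of $\Delta$, and $\Phi$ maps $v_\rho$ to $v_{p^f\rho}$. Since $\Phi$ has a fixed point in this tree, it fixes the midpoint of the segment which joins $v_1$ to $v_{p^f}$. The path goes through this midpoint, and this gives $\rho_1$.

Let $S$ be the set of all the $s_w$. The function $\Theta_S$ is $W_K$-invariant and nonincreasing on the terminal parts, so it has a maximum on $\TT$. If this maximum were $>c$, then by corollary \ref{maxp} the function $\Theta_S$ and all the $v_x(s_{w_1})-v_x(s_{w_2})$ would be constant on $\TT$. This is false on the ray to $y_{w_1}$ if $s_{w_2} \notin \Fil^1_{w_1}$. Hence $\Theta_S(\rho_1) \leq c$.

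The angle $\an_{\rho_1}$ is invariant under $\Phi$. The translates by powers of $\Phi$ of the set $\{s_w : j \leq \deg w \leq j+f\}$ cover $S$, and two consecutive ones overlap. By the ultrametric inequality, this set contains a pair of angle $\Theta_S(\rho_1)$.
\end{proof}

\begin{proof}[Proof of theorem A]
We first choose an irrational $\rho_0$, a finite matched family $S$, and a good pair at each end of $\TT_0=\TT_{[\rho_0,p^f\rho_0]}$.

Suppose that we are in the case of lemma \ref{ell}. Let $j$ be the least element of $\deg W^+$ with $p^j \geq \rho_1$, and let $w_1,w_2$ be given by the lemma. Take $\rho_0$ slightly smaller than $\rho_1$, and let $S$ consist of the $(s_w,s'_w)$ with $j \leq \deg w \leq j+2f$. If $\sigma \in I_K \cup \{\Phi\}$, then the pair $(\sigma w_1,\sigma w_2)$ is in $S$, it is good at $\sigma\rho_0$, and its chart is $\sigma(g_{w_1w_2})$. By lemma \ref{charts}, condition (3) of proposition \ref{glue} holds for any charts coming from good pairs.

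Suppose that we are in the case of lemma \ref{hyp}. We have $v_{q\rho}(e_i)=v_\rho(\phi_Ee_i)$, so that $v_\rho(e_1)-v_\rho(e_2)$ is not constant. By proposition \ref{key}, the pair $e_1,e_2$ is good at some irrational $\rho_0$. It is then good at $p^f\rho_0$ as well, using lemma \ref{mono} if $N \neq 0$. Let $S$ consist of the $(e_i,e'_i)$ and of the $(s_w,s'_w)$ with $\rho_0<p^{\deg w}<p^f\rho_0$. If $N \neq 0$, we discard those with $Ns_w=0$, since every chart respects the corresponding filtrations. We multiply the other $s'_w$ by elements of $1+\ida_{c+m}$, so that $s_w$ and $s'_w$ have the same second coordinate. The maps attached to pairs containing $e_1$ then commute with $N$. If $g$ is the chart of the pair $e_1,e_2$, then $g^{-1}\sigma(g)$ multiplies $e_i$ by $\chi'_i(\sigma)/\chi_i(\sigma)$. Condition (3) therefore holds again, by \eqref{cramer} and lemma \ref{charts}.

In both cases $\Theta_S<c'$ at the two ends of $\TT_0$, and corollary \ref{maxp} implies that $\Theta_S<c'$ on all of $\TT_0$. Every point of $\TT_0$ thus has a neighborhood on which some pair is good.

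On each ray, choose an irrational point $x_w$ whose disk contains no zero of $t$ other than $y_w$. If $s_w$ is in $S$ and $x_w$ is far enough, then by proposition \ref{key} the vector $s_w$ forms a good pair at $x_w$ with any vector of $S$ which is not in $\Fil^1_w$. We give the piece beyond $x_w$ the chart of a pair which is good at $x_w$, and which contains $s_w$ if $s_w$ is in $S$. This ensures condition (2).

What remains of $\TT_0$ is compact. We cut it at finitely many irrational points into pieces on each of which one pair is good, and we use the charts of these pairs. Condition (1) holds by lemma \ref{charts}, and the theorem follows from proposition \ref{glue}.
\end{proof}

\section{Local constancy over $\Qp$}\label{qp}

In this section $K=\Qp$. We always apply proposition \ref{glue} with $1/p<\rho_0<1$, so that only the filtrations $\Fil_w$ with $\deg w=0$ are involved.

\begin{proof}[Proof of theorem B]
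In case (1), we have $s_w=\phi^{-\deg w}(s)$ and $\det\phi=p^{k-1}$ and $[s,\phi^2s]=a_p[s,\phi s]$. Theorem A therefore applies if $v(a_p-a'_p)>v(a_p)+c+m$. It remains to treat the case $v(a_p)>h/2$. Lemma \ref{ell} gives $\rho_1$, which we can take in $(1/p,1]$, such that $v_\rho(\phi s)=v_\rho(s)+h/2$ and $\an_\rho(s,\phi s) \leq c$ for $\rho=\rho_1$ and $\rho=p\rho_1$. Take $\rho_0$ slightly smaller than $\rho_1$, and use the single chart $g$ which sends $s,\phi s$ to $s',\phi s'$. The map $g^{-1}\Phi(g)-1$ kills $s$ and sends $\phi s$ to $(a_p-a'_p)s$. By \eqref{cramer}, its valuation at $p\rho_1$ is at least $v(a_p-a'_p)-h/2-c>m$, and proposition \ref{glue} applies.

In case (2), we use the identity as the only chart, so that $g^{-1}\Phi(g)$ multiplies $e_i$ by $\lambda_i$. Choose $\sigma$ in inertia such that $\chi_1(\sigma) \neq \chi_2(\sigma)$. We have
\[ (r(\sigma)-\chi_1(\sigma))(e_2+ae_1)=(\chi_2(\sigma)-\chi_1(\sigma))e_2, \]
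and hence $v_\rho(e_2) \geq v_\rho(e_2+ae_1)-1/(p-1)$ for all $a$ and $\rho$. By proposition \ref{key}, $\an_\rho(e_1,e_2) \leq c+1/(p-1)$, and we conclude by \eqref{cramer}.

In case (3), each $[s_{w_1},s_{w_2}]$ is a constant times $\LL$, and $[Ns_{w_1},s_{w_2}]$ is independent of $\LL$. Theorem A gives the radius $v(\LL)+c+m$. For the other radius, we cut the rays very close to their foot, and use the identity on the trunk and $1+(\LL'-\LL)N$ beyond the cuts. These charts are congruent at the cuts since $v_1(N) \geq -p/(p-1)$ by lemma \ref{mono}.

In case (4), let $\sigma_0$ maximize $v(\sigma_0\pi-\pi)$ as in the statement. Let $x_0$ be the point of the ray to $y_1$ at which $v_{x_0}(u-\pi)=v(\sigma_0\pi-\pi)$. For $x$ on this ray, the union of the disks of $I_Lx$ is the set of classical points of radius $1$ at which $u-\pi$ has valuation $\geq v_x(u-\pi)$. If $\tau$ is in inertia, we therefore have $\tau x \in I_Lx$ if and only if $v(\tau\pi-\pi) \geq v_x(u-\pi)$. In particular $r(\sigma_0)$ preserves $v_{x_0}$ on $\Delta$, and the stabilizer of a point beyond $x_0$ acts on $\Delta$ by scalars.

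Let $c'>c$ be close to $c$. By proposition \ref{key}, after enlarging $E$ there is a vector $\tilde s$ such that $\an_{x_0}(s,\tilde s)<c'$. Let $g$ fix $\tilde s$ and send $s$ to $s'$. By \eqref{cramer},
\[ v_{x_0}(g-1) \geq v(\lambda)+v_{x_0}(r(\sigma)s)-v_{x_0}(s)-c'. \]
If $\sigma=\sigma_0$, the two middle terms cancel. In general, $v_{x_0}(r(\sigma)s)=v_{\sigma^{-1}x_0}(s) \geq v_1(s)$ because $\deg\sigma \leq 0$. If $\hat s$ is any vector which is independent of $s$, then $\an_{x_0}(s,\hat s) \geq 0$ and $v_{x_0}(\hat s) \geq v_1(\hat s)$ give
\[ v_{x_0}(s)-v_1(s) \leq v_{x_0}(\omega)-v_1(\omega)+\an_1(s,\hat s). \]
By lemma \ref{num} and proposition \ref{key}, the left hand side is thus at most $2hv(e_L)+c$. Under either hypothesis we get $v_{x_0}(g-1)>m$, and in particular $g$ is invertible.

Now cut $\TT$ along the inertia orbit of an irrational point $x$ slightly beyond $x_0$. Use the chart $\tau(g)$ beyond $\tau x$ and the identity elsewhere. These charts are well defined and respect the filtrations because the stabilizer of $x$ acts by scalars, and proposition \ref{glue} applies.
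\end{proof}

\section{Optimality of the radius}\label{opt}

\begin{proof}[Proof of theorem C]
Let $n=a+b$, so that $e_Lh=(p-1)p^{a-1}(1+p^b)<p^n$. Let $\chi$ be the cyclotomic character, and let $\mu$ be the unramified character of $G_K$ whose crystalline frobenius is $1+p^n$. The characters $\eta=\chi^{h-1}$ and $\eta'=\mu\chi^{h-1}$ are trivial modulo $p^n$. The reductions $\psi$ and $\psi'$ of $(\eta-1)/p^n$ and $(\eta'-1)/p^n$ are ramified elements of $H^1(G_K,\Fp)$ whose difference is unramified and nonzero. They are therefore linearly independent.

The kernel of $H^1(G_K,\Fp) \to H^1(G_K,(\Qp/\Zp)(\eta^{-1}))$ is spanned by $\psi$. By Tate duality, the image of $H^1(G_K,\Zp(\eta\chi))$ in $H^1(G_K,\Fp(1))$ is the hyperplane $H$ orthogonal to $\psi$. In the same way, $\eta'$ gives a hyperplane $H' \neq H$. Choose a class $X \in H^1(G_K,\Zp(h))$ which is not torsion and whose reduction $\overline X$ is not in $H'$. Let $T$ be the corresponding extension of $\Zp(-h)$ by $\Zp$.

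Since $h \geq 2$, the representation $V=T[1/p]$ is crystalline (example 3.9 of \cite{BK}). Its filtered module has a basis in which $\phi(e_1)=e_1$ and $\phi(e_2)=p^he_2$, and in which $\Fil^h$ is spanned by $e_2+\zeta e_1$ for some $\zeta \in K^\times$. Multiplying $\phi(e_1)$ by $1+p^n$ gives another admissible module. It comes from an extension $V'$ of $\chi^{-h}$ by $\mu$. If $j=\deg w$, we can take
\[ s_w=p^{-hj}e_2+w^{-1}(\zeta)e_1 \quad\text{and}\quad s'_w=p^{-hj}e_2+(1+p^n)^{-j}w^{-1}(\zeta)e_1. \]
If $\deg w_1 \neq \deg w_2$, then the two terms of $[s_{w_1},s_{w_2}]$ have distinct valuations. If the degrees are equal, then both terms are multiplied by the same power of $1+p^n$ when we pass to $V'$. Hence $[s'_{w_1},s'_{w_2}] \in (1+p^n\Zpbar)[s_{w_1},s_{w_2}]$ in all cases, and the hypothesis of theorem A holds with $\log_p(e_Lh)$ in place of $c$ and $m=0$.

However, every stable lattice of $\Qpbar \otimes V'$ is an extension of $\Zpbar(-h)$ by $\Zpbar(\mu)$. Its reduction is therefore given by a class in $\Fpbar \otimes H'$. Since $\chi$ is trivial modulo $p$, the reduction of $T$ is a nonsplit extension of the trivial character by itself, and its isomorphism class determines the line spanned by $\overline X$. This line is not in $\Fpbar \otimes H'$, so no lattice of $V'$ has the same reduction as $T$.
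\end{proof}

The term $\log_p(h)$ is needed even for the semisimplified reduction of $V_{k,a_p}$. Let $p \neq 2$ and $n \geq 1$, and take $k=3+(p-1)p^n$, $a_p^2=(k-2)p$ and $a'_p=a_p+p^{n+1}$. By theorem A of \cite{BG}, the two reductions are twists by the mod $p$ cyclotomic character of unramified representations. The trace of frobenius on these is the reduction of $((k-2)p-a^2)/(ap(k-3))$, where $a$ is $a_p$ or $a'_p$. The two traces are $0$ and $-2$, although $v(a_p-a'_p) \geq v(a_p)+\log_p(k-1)-1/2$.

\end{document}
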